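# Latticed k-induction without the descending chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batz, Chen, Kaminski, Katoen, Matheja and Schröer introduced κ-induction, a transfinite rule for bounding the least fixed point of a monotone map on a complete lattice. Their soundness proof rests on a lemma saying that a certain sequence of iterates descends. We show that this lemma is unnecessary. Under the premise of the rule, the meet of the images of the iterates is an inductive bound, by a single application of monotonicity. The proof covers every monotone map and every ordinal, and for finite κ it contains no induction. The dual argument proves their completeness theorem.

## 1. The theorem and its known proofs

Throughout, $(E,\le)$ is a complete lattice, $\Phi\colon E\to E$ is monotone, and $f\in E$. Define, for ordinals $\alpha$ and nonzero limit ordinals $\lambda$,

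$$
g_0=f,\qquad g_{\alpha+1}=\Phi(g_\alpha)\wedge f,\qquad g_\lambda=\bigwedge_{\alpha<\lambda}g_\alpha. \tag{1}
$$

In the notation of [1], $g_\alpha=\Psi_f^{\lfloor\alpha\rfloor}(f)$, where $\Psi_f(x)=\Phi(x)\wedge f$. The main theorem of [1] is the following.

**Theorem 1 (κ-induction; [1, Theorem 2]).** *For every ordinal $\kappa$,*

$$
\Phi(g_\kappa)\le f\quad\Longrightarrow\quad \operatorname{lfp}\Phi\le f .
$$

The case $\kappa=0$ is Park induction [5]. For transition systems and finite $\kappa$, the rule is the $k$-induction of Sheeran, Singh and Stålmarck [7]. For the lattice of expectations, it is the rule that [1] uses to verify probabilistic loops.

### Previous proofs

Call $x$ *inductive* if $\Phi(x)\le x$. The proof in [1] has four steps:

1. $\Psi_f$ is monotone (Lemma 1(a) there).
2. By transfinite induction, the sequence $(g_\alpha)$ descends (Lemma 1(b)).
3. Hence the premise holds exactly when $g_\kappa$ is inductive (Lemma 2).
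4. Park induction gives $\operatorname{lfp}\Phi\le g_\kappa\le f$.

The authors also remark that soundness can be obtained from the theory of up-to techniques [6]. That route needs a soundness theorem for up-to functions and a check of its hypotheses.

The later treatments I know concern finite $\kappa$.

- Yang et al. [9, §3] quote step 3 and prove its dual. They also show that iterating $x\mapsto\Phi(x)\wedge x$ gives the same finite iterates.
- Batz et al. [2, §4.3] derive the rule for $\omega$-continuous maps in an equational calculus, which they mechanize in Isabelle/HOL.
- Ahrens et al. [3, Appendix C.4] prove an order-dual version for weighted programs. They again begin by showing inductively that the iterates form a chain.

The simplest proof of the full theorem that I know in the literature is therefore the original one. Section 3 shortens it further before making a comparison.

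### What is new

The contribution is a proof of Theorem 1 that omits steps 1–3 and needs no replacement lemma. It applies Park induction to the element

$$
m=\bigwedge_{\alpha\le\kappa}\Phi(g_\alpha).
$$

To my knowledge this proof is new. The theorem is not, and the tools are classical. Passing a monotone map through a meet is the basic step in Tarski's proof [8]. Merging a family of candidates into one invariant is familiar from up-to techniques [6], and from the folklore reduction of $k$-induction on $\mathbb N$ to ordinary induction on a conjunction.

Sections 4 and 5 give short proofs of the two companion theorems of [1], on completeness and on agreement with classical $k$-induction. The proof of Theorem 1 does not use them.

## 2. The proof

The only background is the Knaster–Tarski description of the extreme fixed points [8], in the form

$$
\Phi(x)\le x\ \Longrightarrow\ \operatorname{lfp}\Phi\le x,
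\qquad\qquad
x\le\Phi(x)\ \Longrightarrow\ x\le\operatorname{gfp}\Phi. \tag{2}
$$

The first implication is Park induction, which [1] also uses. We recall its standard proof. Let $p$ be the meet of all inductive elements. For each inductive $x$ we have $\Phi(p)\le\Phi(x)\le x$, so $\Phi(p)\le p$. Then $\Phi(p)$ is also inductive, so $p\le\Phi(p)$. Thus $p$ is a fixed point below every inductive element, and in particular it is the least fixed point. The second implication is dual.

> **Proof of Theorem 1.** Let $m=\bigwedge_{\alpha\le\kappa}\Phi(g_\alpha)$. The premise gives $m\le f=g_0$. Hence also $m\le\Phi(g_\alpha)\wedge f=g_{\alpha+1}$ for every $\alpha<\kappa$. A limit stage is the meet of the earlier stages, so it cannot be the first stage that fails to lie above $m$. Therefore
>
> $$m\le g_\alpha\quad\text{for all }\alpha\le\kappa. \tag{3}$$
>
> Apply $\Phi$ to (3) and take the meet over $\alpha$ to get $\Phi(m)\le m$. By (2), $\operatorname{lfp}\Phi\le m\le f$. ∎

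Like the original, this proof exhibits an inductive element below $f$. It also gives the sharper bounds $\operatorname{lfp}\Phi\le g_\kappa$ and $\operatorname{lfp}\Phi\le\Phi(g_\kappa)$, since $m$ lies below both right-hand sides.

For finite $\kappa=k$, the sentence about limits disappears, and (3) is the single line

$$
\Phi(g_0)\wedge\dots\wedge\Phi(g_k)\ \le\ f\wedge\Phi(g_0)\wedge\dots\wedge\Phi(g_{k-1})\ =\ g_0\wedge\dots\wedge g_k .
$$

## 3. Why this is simpler

The argument of [1] can be shortened by comparing only consecutive stages. It then reads as follows.

> The map $\Psi_f$ is monotone. We show $\Psi_f(g_\alpha)\le g_\alpha$ by transfinite induction. At $0$, we have $\Psi_f(f)\le f$. At a successor, apply $\Psi_f$ to the induction hypothesis. At a limit $\lambda$, monotonicity and the induction hypothesis give $\Psi_f(g_\lambda)\le\Psi_f(g_\alpha)\le g_\alpha$ for all $\alpha<\lambda$, and we take the meet. Now the premise gives $\Phi(g_\kappa)=\Psi_f(g_\kappa)\le g_\kappa$, so $\operatorname{lfp}\Phi\le g_\kappa$. Finally, $g_\kappa\le f$ in each of the three cases of (1).

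The table compares this shortened version with the proof in Section 2. Both use Park induction once.

| | Shortened known proof | Section 2 |
|---|---|---|
| Uses of monotonicity | in the successor and limit steps | once, after the induction |
| Uses of the induction hypothesis | at successors and limits | at limits only |
| Induction needed for finite $\kappa$ | yes | no |
| Auxiliary facts | $\Psi_f$ is monotone; $\Psi_f(g_\alpha)\le g_\alpha$; $\Phi(g_\kappa)=\Psi_f(g_\kappa)$; $g_\kappa\le f$ | $m\le g_\alpha$ |

The descent lemma describes how iterates of a monotone map behave, and it fails without monotonicity. Statement (3) says only that a lower bound of some elements is a lower bound of all meets formed from them. Under the premise, it holds for an arbitrary function $\Phi$.

**Descent is not used implicitly.** Once descent is known, one sees that $m=\Phi(g_\kappa)$. Writing $m$ as a meet is what makes that knowledge unnecessary. Indeed, the proof in Section 2 remains valid word for word if each equality in (1) is weakened to $\ge$, and steps 2 and 3 of the original proof are then false.

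For example, let $E$ be the power set of $\{a,b\}$, let $\Phi$ exchange $a$ and $b$, and take $f=g_0=\{a\}$ and $g_1=\{b\}$. Then $g_1\ge\Phi(g_0)\wedge f$ and $\Phi(g_1)\le f$. The two stages are incomparable and neither is inductive, but the proof still produces the inductive bound $m=\varnothing$.

**The remaining appeal to well-ordering is needed.** Take the three-element chain $\bot<f<\top$, with $\Phi(\bot)=f$ and $\Phi(f)=\Phi(\top)=\top$. Index the stages by the real interval $[0,1]$, in which no point has an immediate predecessor. Put $g_0=f$ and $g_t=\bot$ for $t>0$. For every $t>0$, the stage $g_t$ is the meet of the earlier stages, and $\Phi(g_t)\le f$. Yet $\operatorname{lfp}\Phi=\top\not\le f$. So the theorem fails if ordinals are replaced by arbitrary linear orders.

## 4. Completeness by the dual argument

Theorem 3 of [1] says that if $\Phi$ has a unique fixed point, then κ-induction proves every valid upper bound. Its proof compares (1) with the transfinite iteration of $\Phi$ from $\top$, and uses the convergence of that iteration [4]. Replacing our meet by a join gives a direct proof with no induction.

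As in [1], let $\nu$ be the least ordinal whose cardinality exceeds that of $E$.

**Theorem 2.** *If $\operatorname{gfp}\Phi\le f$, then $\Phi(g_\kappa)\le f$ for some $\kappa<\nu$. In particular, this holds if $\operatorname{lfp}\Phi=\operatorname{gfp}\Phi$ and $\operatorname{lfp}\Phi\le f$.*

**Proof.** By the choice of $\nu$, there are $\kappa<\beta<\nu$ with $g_\kappa=g_\beta$. Let

$$
j=\bigvee_{\kappa\le\alpha\le\beta}\Phi(g_\alpha).
$$

We claim that $g_\alpha\le j$ whenever $\kappa\le\alpha\le\beta$.

- If $\alpha=\gamma+1>\kappa$, then $g_\alpha\le\Phi(g_\gamma)\le j$.
- If $\alpha>\kappa$ is a limit, then $g_\alpha\le g_{\kappa+1}\le\Phi(g_\kappa)\le j$.
- If $\alpha=\kappa$, then $g_\alpha=g_\beta\le j$ by the preceding cases.

Apply $\Phi$ and take the join over $\alpha$ to get $j\le\Phi(j)$. By (2), $\Phi(g_\kappa)\le j\le\operatorname{gfp}\Phi\le f$. ∎

## 5. Agreement with classical k-induction

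Let $S$ be a set of states, $I\subseteq S$ the set of initial states, and $T\subseteq S\times S$ a transition relation in which every state has a successor. Let $P\subseteq S$. On the power set of $S$, take $f=P$ and

$$
\Phi(X)=I\cup\operatorname{Succ}(X),
$$

where $\operatorname{Succ}(X)$ is the set of $T$-successors of states in $X$.

A *path* is a nonempty finite sequence of states in which consecutive states are related by $T$. It is *initial* if it starts in $I$. For $k\ge1$, the premises of classical $k$-induction are:

- **Base.** Every initial path with $k$ states lies in $P$.
- **Step.** Every path with $k+1$ states whose first $k$ states lie in $P$ ends in $P$.

**Theorem 3 ([1, Theorem 4]).** *For every $k\ge1$, we have $\Phi(g_{k-1})\subseteq P$ if and only if Base and Step hold.*

**Proof.** Call a path *guarded* if all its states, except possibly the last, lie in $P$. We claim that $\Phi(g_{k-1})$ is the set of last states of those guarded paths that either are initial with at most $k$ states, or have exactly $k+1$ states.

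For $k=1$, this is the identity $\Phi(g_0)=I\cup\operatorname{Succ}(P)$. To pass from $k$ to $k+1$, use

$$
\Phi(g_k)=I\cup\operatorname{Succ}\bigl(P\cap\Phi(g_{k-1})\bigr).
$$

The first term accounts for the initial paths with one state. The second accounts for all the others, because the guarded paths with $n+1\ge2$ states are exactly the one-step extensions of guarded paths with $n$ states that end in $P$. This proves the claim.

Thus $\Phi(g_{k-1})\subseteq P$ if and only if Step holds and every guarded initial path with at most $k$ states ends in $P$. By cutting a path at its first state outside $P$, we see that the latter condition holds exactly when every initial path with at most $k$ states lies in $P$. Since every state has a successor, each such path extends to one with exactly $k$ states. The condition is therefore equivalent to Base. ∎
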